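\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Frequent points: a short proof]
{Frequent Points for Planar Random Walks: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a random walk in $\Z^2$ with mean zero and finite variance we prove the
Erd\H{o}s--Taylor law for the most visited site and find the growth exponent of
the number of frequently visited sites. The walk need not be symmetric. The proof
rests on the local limit theorem and on one elementary supermartingale. It uses no
excursion counts, Harnack inequalities or isomorphism theorems.
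\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and Taylor \cite{ET} conjectured that the largest number $L^*_n$ of
visits that planar simple random walk pays to one site in $n$ steps satisfies
\begin{equation}\label{srw}
\lim_{n\to\infty}\frac{L_n^*}{(\log n)^2}=\frac1\pi\qquad\text{a.s.}
\end{equation}
Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} proved this by way of Brownian
motion, and Rosen \cite{R} recast their argument in terms of the walk itself.
Bass and Rosen \cite{BR} extended it to symmetric, strongly aperiodic walks with
$3+\eps$ moments and a uniformity condition on the jumps. These proofs all count
excursions between nested discs. The simplest earlier proof that we know is due to
Jego \cite{J}. It covers symmetric walks with finite variance, and it estimates
correlations by passing to the Gaussian free field through Eisenbaum's isomorphism.
Here we show that the required estimates can be read off directly from a
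supermartingale of the walk.

Throughout, $X_j$, $j\ge0$, is a random walk in $\Z^2$ with $X_0=0$ such that
\begin{equation}\label{hyp}
\E X_1=0,\qquad \E|X_1|^2<\infty,\qquad
\text{the support of $X_1$ generates the group $\Z^2$.}
\end{equation}
The covariance matrix $\Gamma$ of $X_1$ is then invertible, and we put
\[
g=\frac1{2\pi\sqrt{\det\Gamma}}.
\]
Write $L_n^x=|\{0\le j\le n: X_j=x\}|$ and $L_n^*=\max_xL_n^x$.

\begin{theorem}\label{thm-max}
Under \eqref{hyp},
\[
\lim_{n\to\infty}\frac{L_n^*}{(\log n)^2}=g\qquad\text{a.s.}
\]
\end{theorem}

To count frequent points, let $D(0,r)=\{x\in\Z^2:|x|<r\}$, let $T_n$ be the
first exit time from $D(0,n)$, and define
\begin{align*}
\Theta_n(\alpha)&=\{x\in\Z^2: L_n^x\ge\alpha g(\log n)^2\},\\
\Psi_n(a)&=\{x\in D(0,n): L^x_{T_n}\ge 2ag(\log n)^2\}.
\end{align*}

\begin{theorem}\label{thm-count}
Under \eqref{hyp}, for each $0<\alpha<1$,
\begin{equation}\label{count1}
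\lim_{n\to\infty}\frac{\log|\Theta_n(\alpha)|}{\log n}=1-\alpha\qquad\text{a.s.},
\end{equation}
and for each $0<a<2$,
\begin{equation}\label{count2}
\lim_{n\to\infty}\frac{\log|\Psi_n(a)|}{\log n}=2-a\qquad\text{a.s.}
\end{equation}
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{BR}, with one correction of
normalization. The arXiv version of \cite{BR} assumes $\Gamma=I$ but uses the
potential kernel constant that belongs to $\Gamma=\frac12I$, the covariance of
simple random walk. For $\Gamma=I$ the factor $1/\pi$ in its statements should read
$1/(2\pi)$. This agrees with \cite{J}, and the first moment bound of
Section~\ref{sec-upper} already rules out the larger value.

The outline of our lower bound is that of \cite{J}. One applies the second moment
method to points whose surroundings are not too thick at any scale, a truncation
also used by Berestycki \cite{B} for Gaussian multiplicative chaos. One then boosts
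a small probability of success by independent repetition. The supermartingale is
classical too: it is of the kind used by Donsker and Varadhan \cite{DV} for large
deviation upper bounds. Our contribution is to apply it to the potentials of two
explicit measures, one positive and one signed. Each of the two moment estimates
then takes a few lines.

Section~\ref{sec-prelim} introduces the killed walk and its Green's function, and
Section~\ref{sec-exp} contains the supermartingale inequality. Upper bounds are in
Section~\ref{sec-upper}. Section~\ref{sec-lower} proves the theorems from two moment
estimates, which occupy Sections~\ref{sec-first} and~\ref{sec-second}. The appendix
derives the Green's function asymptotics from the local limit theorem and deduces
\eqref{count2} from \eqref{count1}.

Whether two moments suffice was asked in \cite{DPRZ} and answered in \cite{J} for
symmetric walks, symmetry being needed to define the free field. It plays no role
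below. We have not found the non-symmetric case in the literature.

\section{Random walk preliminaries}\label{sec-prelim}

Terms $o(1)$ refer to $n\to\infty$. They are deterministic and uniform in all sites
and radii, but may depend on the law of $X_1$ and on the fixed parameters
$\alpha,\delta$. The exception is Lemma~\ref{lem-exit}, where they are random.
We write $C$ for constants that depend at most on the law of $X_1$.

For $n\ge3$ let $\zeta$ be independent of the walk, with
$\P(\zeta>j)=(1-1/n)^j$ for $j\ge0$. Thus $\E\zeta=n$. We kill the walk at time
$\zeta$ and set
\begin{gather*}
\ell^x=|\{0\le j<\zeta:X_j=x\}|,\qquad
G_n(x)=\E\ell^x=\sum_{j\ge0}(1-1/n)^j\,\P(X_j=x),\\
\gamma=G_n(0),\qquad u(x)=G_n(x)/\gamma .
\end{gather*}
By the strong Markov property $u(x)=\P(\ell^x\ge1)$, so $0\le u\le1$. For $r\ge0$ put
\[
\theta(r)=\Big(1-\frac{2\log(r\vee1)}{\log n}\Big)^+ .
\]
This function is nonincreasing with values in $[0,1]$. It changes by $o(1)$ when $r$
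is multiplied or divided by a factor between $1$ and $C\log n$. The one estimate we
need about the walk is
\begin{equation}\label{green}
\gamma=(g+o(1))\log n,\qquad u(x)=\theta(|x|)+o(1);
\end{equation}
see Proposition~\ref{prop-green}.

The potential of a finitely supported function $\nu:\Z^2\to\mathbb R$ is
\[
U\nu(z)=\sum_w u(w-z)\,\nu(w).
\]
For $r\ge1$ let $\mu_{x,r}$ be the uniform probability distribution on the annulus
\[
A(x,r)=\{w\in\Z^2: r\le|w-x|<2r\},
\]
which has between $r^2/C$ and $Cr^2$ points.

\begin{lemma}\label{lem-annulus}
$U\mu_{x,r}(z)=\theta(|z-x|\vee r)+o(1)$.
\end{lemma}

\begin{proof}
By \eqref{green} it suffices to average $\theta(|w-z|)$ over $w\in A(x,r)$. If
$|z-x|\ge4r$, then every $|w-z|$ is within a factor $2$ of $|z-x|$, and the claim
follows. If $|z-x|<4r$, then $r/\log n\le|w-z|\vee1\le6r$ for all but a fraction
$O((\log n)^{-2})$ of the points $w$. So the average is $\theta(r)+o(1)$, and so is
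$\theta(|z-x|\vee r)$.
\end{proof}

\section{An exponential inequality}\label{sec-exp}

The next lemma is exact, and $\nu$ may take both signs.

\begin{lemma}\label{lem-exp}
Let $c>0$, let $\nu$ be finitely supported, and suppose that $h=c+U\nu$ is strictly
positive on $\Z^2$. Then for every real $t$,
\[
\P(S\ge t)\le\frac{h(0)}c\,e^{-t/\gamma},
\qquad\text{where}\quad S=\sum_z\frac{\nu(z)}{h(z)}\,\ell^z .
\]
\end{lemma}

\begin{proof}
Let $Y_j=X_j$ for $j<\zeta$, and let $Y_j$ equal a cemetery state $\Delta$ for
$j\ge\zeta$. Then $Y$ is a Markov chain. Put $\nu(\Delta)=0$ and $h(\Delta)=c$. For
every state $z$ we have $h(z)=c+\gamma^{-1}\E^z\sum_{j\ge0}\nu(Y_j)$. Conditioning on
the first step and using $1-v\le e^{-v}$ gives
\[
\E^zh(Y_1)=h(z)-\frac{\nu(z)}\gamma
\le h(z)\exp\Big(-\frac{\nu(z)}{\gamma h(z)}\Big).
\]
Hence
\[
M_j=h(Y_j)\exp\Big(\sum_{i<j}\frac{\nu(Y_i)}{\gamma h(Y_i)}\Big)
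\]
is a positive supermartingale. It starts at $h(0)$ and equals $ce^{S/\gamma}$ for
$j\ge\zeta$. By Fatou's lemma $\E e^{S/\gamma}\le h(0)/c$, and Markov's inequality
finishes the proof.
\end{proof}

\section{Local time estimates and upper bounds}\label{sec-upper}

Fix $\alpha>0$ and write $k=\alpha g(\log n)^2$. By \eqref{green},
\begin{equation}\label{unit}
k/\gamma=(\alpha+o(1))\log n .
\end{equation}
Given that $x$ is visited before time $\zeta$, the variable $\ell^x$ is geometric on
$\{1,2,\dots\}$ with mean $\gamma$. Therefore
\begin{equation}\label{tail}
\P(\ell^x\ge k)=u(x)(1-1/\gamma)^{\lceil k\rceil-1}=u(x)\,n^{-\alpha+o(1)}.
\end{equation}

\begin{lemma}\label{lem-upper}
For all $\alpha,\eps>0$, almost surely $|\Theta_n(\alpha)|\le n^{1-\alpha+\eps}$ for
all large $n$.
\end{lemma}

\begin{proof}
The event $\{\zeta>n\}$ is independent of the walk and has probability at least
$1/4$. On it, $L_n^x\le\ell^x$ for all $x$. Since $\sum_xu(x)=n/\gamma$,
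\eqref{tail} gives
\[
\E|\Theta_n(\alpha)|\le4\sum_x\P(\ell^x\ge k)=n^{1-\alpha+o(1)}.
\]
Apply this with $\alpha$ replaced by a positive $\beta\in(\alpha-\eps/3,\alpha)$. By
Markov's inequality and Borel--Cantelli, almost surely
$|\Theta_N(\beta)|\le N^{1-\beta+\eps/3}$ for all large powers of two $N$. If $n$ is
large and $N/2<n\le N$, then $\Theta_n(\alpha)\subseteq\Theta_N(\beta)$ and
$N^{1-\beta+\eps/3}\le n^{1-\alpha+\eps}$.
\end{proof}

\section{Lower bounds for probabilities}\label{sec-lower}

Now fix $0<\alpha<1$ and $0<\delta<\min(1-\alpha,1/6)$, and keep
$k=\alpha g(\log n)^2$. Let $B=D(0,n^{(1-\delta)/2})$, and let $R$ be the set of
powers of two in $[1,\sqrt n\,]$. Denote the average local time on an annulus by
\[
\bar\ell(x,r)=\sum_z\mu_{x,r}(z)\,\ell^z .
\]
Call a point $x\in B$ {\bf successful} if
\begin{equation}\label{success}
\ell^x\ge k\qquad\text{and}\qquad
\bar\ell(x,r)\le(\theta(r)+\delta)^2k\quad\text{for all }r\in R.
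\end{equation}
The two bounds in the next lemma are proved in Sections~\ref{sec-first}
and~\ref{sec-second}.

\begin{lemma}\label{lem-moments}
For $x\in B$,
\begin{equation}\label{first}
\P(x\text{ is successful})\ge n^{-\alpha-o(1)}.
\end{equation}
For $x,y\in B$ and $r\in R$ with $y\in A(x,r)$,
\begin{equation}\label{second}
\P(x\text{ and }y\text{ are successful})\le n^{-\alpha(2-\theta(r))+3\delta+o(1)}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-count}]
The upper bound in \eqref{count1} is Lemma~\ref{lem-upper}, and \eqref{count2} is
deduced from \eqref{count1} in Lemma~\ref{lem-exit}. It remains to prove the lower
bound in \eqref{count1}.

Let $W$ be the number of successful points. Since $|B|=n^{1-\delta+o(1)}$,
\eqref{first} gives
\[
\E W\ge n^{1-\alpha-\delta-o(1)}\to\infty .
\]
For large $n$, any two distinct points $x,y\in B$ satisfy $y\in A(x,r)$ for some
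$r\in R$. Also $|A(x,r)|\le Cr^2=Cn^{1-\theta(r)}$ and $|R|=O(\log n)$. So by
\eqref{second}, and because $\alpha<1$,
\[
\E W^2\le\E W+|B|\sum_{r\in R}n^{1-2\alpha-(1-\alpha)\theta(r)+3\delta+o(1)}
\le\E W+n^{2-2\alpha+2\delta+o(1)}.
\]
The Paley--Zygmund inequality now yields
\[
\P\big(W\ge\tfrac12\E W\big)\ge\frac{(\E W)^2}{4\,\E W^2}\ge n^{-4\delta-o(1)}.
\]
Put $t=\lceil n\log n\rceil$, so that $\P(\zeta>t)\le1/n$. It follows that for large
$n$ the following event has probability at least $n^{-5\delta}$:
\begin{equation}\label{block}
\text{$X_0,\dots,X_{t-1}$ visits at least $n^{1-\alpha-2\delta}$ sites at least
$k$ times each.}
\end{equation}

Given a large integer $N$, take $n=\lfloor N^{1-6\delta}\rfloor$. The time interval
$[0,N]$ contains $\lfloor N/t\rfloor=N^{6\delta-o(1)}$ disjoint blocks of $t$
consecutive times. Whether the walk has property \eqref{block} during a block
depends only on its increments within that block. These events are thus
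independent, and the probability that all of them fail is at most
\[
\exp\big(-n^{-5\delta}\lfloor N/t\rfloor\big)\le\exp\big(-N^{\delta-o(1)}\big).
\]
This is summable in $N$. So almost surely, for all large $N$, at least
$n^{1-\alpha-2\delta}$ sites have $L_N^x\ge\alpha g(\log n)^2$. Hence, whenever
$0<\beta<\alpha(1-6\delta)^2$,
\[
\liminf_{N\to\infty}\frac{\log|\Theta_N(\beta)|}{\log N}
\ge(1-6\delta)(1-\alpha-2\delta)\qquad\text{a.s.}
\]
Given $\beta\in(0,1)$, let $\delta\downarrow0$ and then $\alpha\downarrow\beta$ along
sequences. The right side tends to $1-\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-max}]
If $\alpha<1$, then almost surely $\Theta_n(\alpha)$ is nonempty for all large $n$,
by \eqref{count1}. If $\alpha>1$, then almost surely it is empty for all large $n$,
by Lemma~\ref{lem-upper} with $\eps<\alpha-1$.
\end{proof}

\section{First moment estimate}\label{sec-first}

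\begin{proof}[Proof of \eqref{first}]
Fix $x\in B$ and $r\in R$, and abbreviate $\theta=\theta(r)$. Let $F_r$ be the event
that $\ell^x\ge k$ and $\bar\ell(x,r)>(\theta+\delta)^2k$. We apply
Lemma~\ref{lem-exp} with
\[
\nu=\mathbf 1_{\{x\}}+\delta\mu_{x,r},\qquad c=1/\log n .
\]
Clearly $0<h\le3$. Let $H$ be the maximum of $h$ on $A(x,r)$. By \eqref{green} and
Lemma~\ref{lem-annulus},
\[
h(x)=1+\delta\theta+o(1),\qquad H=(1+\delta)\theta+o(1).
\]
Since $b^2/v\ge2b-v$ for $v>0$, on $F_r$ we have
\begin{align*}
\frac Sk&\ge\frac1{h(x)}+\delta\,\frac{(\theta+\delta)^2}H
\ge2-h(x)+\delta\,(2\theta+2\delta-H)\\
&=1+(2-\theta)\delta^2+o(1)\ge1+\delta^2-o(1).
\end{align*}
So Lemma~\ref{lem-exp} and \eqref{unit} give
$\P(F_r)\le n^{-\alpha(1+\delta^2)+o(1)}$. On the other hand
$\theta(|x|)\ge\delta$, so $\P(\ell^x\ge k)=n^{-\alpha+o(1)}$ by \eqref{green} and
\eqref{tail}. Subtracting the $O(\log n)$ probabilities $\P(F_r)$, $r\in R$, leaves
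$n^{-\alpha+o(1)}$.
\end{proof}

\section{Second moment estimate}\label{sec-second}

\begin{proof}[Proof of \eqref{second}]
Again abbreviate $\theta=\theta(r)$. This time we apply Lemma~\ref{lem-exp} with
\[
\nu=\mathbf 1_{\{x\}}+\mathbf 1_{\{y\}}-\mu_{x,r},\qquad c=\delta .
\]
By \eqref{green} and Lemma~\ref{lem-annulus},
\[
h(z)=\delta+\big[\theta(|z-x|)-\theta(|z-x|\vee r)\big]+\theta(|z-y|)+o(1).
\]
The bracket is nonnegative, so $0<h\le3$ for large $n$. The bracket equals
$1-\theta$ at $z=x$ and vanishes on $A(x,r)$, which contains $y$. Moreover
$r\le|x-y|<2r$, and $|z-y|<4r$ for $z\in A(x,r)$. Therefore
\[
h(x)=1+\delta+o(1),\qquad h(y)=1+\delta+o(1),\qquad
\min_{A(x,r)}h\ge\theta+\delta-o(1).
\]
If $x$ and $y$ are both successful, then $\ell^x\ge k$, $\ell^y\ge k$ and
$\bar\ell(x,r)\le(\theta+\delta)^2k$, whence
\[
\frac Sk\ge\frac2{1+\delta+o(1)}-\frac{(\theta+\delta)^2}{\theta+\delta-o(1)}
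\ge2-\theta-3\delta-o(1).
\]
By Lemma~\ref{lem-exp} and \eqref{unit}, this has probability at most
$n^{-\alpha(2-\theta-3\delta)+o(1)}$. As $\alpha<1$, \eqref{second} follows.
\end{proof}

\begin{remark}
The following picture, which the proof does not use, explains these choices. When
$\ell^x\approx k$, the local time at distance $r$ from $x$ is on average about
$\theta(r)^2k$, and \eqref{success} forbids it to be much larger. In both
applications of Lemma~\ref{lem-exp}, $h$ imitates the profile of $\sqrt{\ell^z/k}$ on
the event being estimated. Two successful points give two peaks of height $1$ that
merge at height $\theta(r)$. The negative mass $-\mu_{x,r}$ removes the common base,
which would otherwise be counted twice.
\end{remark}

\section{Appendix}

A walk is strongly aperiodic if no translate of the support of $X_1$ lies in a proper
subgroup of $\Z^2$. For such a walk with mean zero and finite variance, the local
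limit theorem \cite[Section 7, P9]{S} states that
\begin{equation}\label{llt}
\lim_{j\to\infty}\ \sup_{x\in\Z^2}\big|\,j\,\P(X_j=x)-g\,e^{-Q(x)/j}\big|=0,
\qquad Q(x)=\tfrac12\,x\cdot\Gamma^{-1}x .
\end{equation}

\begin{proposition}\label{prop-green}
Under \eqref{hyp}, $G_n(x)=(g\,\theta(|x|)+o(1))\log n$ uniformly in $x\in\Z^2$. In
particular \eqref{green} holds.
\end{proposition}

\begin{proof}
Suppose first that the walk is strongly aperiodic, and put $s=1-1/n$. Since
$\sum_{j\ge1}s^j/j=\log n$, \eqref{llt} gives
\[
G_n(x)=g\sum_{j\ge1}\frac{s^je^{-Q(x)/j}}j+o(\log n).
\]
Let $m=|x|^2\vee1$. The terms of the sum with $j>n$ total at most
$n^{-1}\sum_js^j\le1$. Terms with $j<m$ occur only if $x\neq0$, and each is at most
$1/Q(x)\le C/m$, so they total $O(1)$. For $m\le j\le n$ the $j$th term differs from
$1/j$ by at most $1/n+Cm/j^2$, and these errors also total $O(1)$. Thus the sum
equals $\sum_{m\le j\le n}1/j+O(1)=\theta(|x|)\log n+O(1)$, as required.

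In general, let $P$ be the transition operator of the walk and consider the lazy
walk with operator $(I+P)/2$. It is strongly aperiodic and has covariance $\Gamma/2$,
so the case just proved applies to its Green's function $\widetilde G_n$, with $2g$
in place of $g$. Inverting the identity
\[
I-\Big(1-\frac1{2n-1}\Big)\frac{I+P}2=\frac n{2n-1}\Big(I-\Big(1-\frac1n\Big)P\Big)
\]
shows that $G_n=\frac n{2n-1}\,\widetilde G_{2n-1}$, and the result follows.
\end{proof}

\begin{lemma}\label{lem-exit}
Almost surely $\log T_n/\log n\to2$, and \eqref{count2} holds.
\end{lemma}

\begin{proof}
We use \eqref{count1}, whose proof did not involve exit times. It shows that the
range of the walk is infinite, so $T_n$ is finite, and clearly $T_n\to\infty$. The
law of the iterated logarithm \cite{HW}, applied to each coordinate, gives
$|X_j|=O(\sqrt{j\log\log j})$ almost surely. Hence
$n\le|X_{T_n}|\le T_n^{1/2+o(1)}$. In the other direction, the walk visits at most
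$Cn^2$ sites up to time $T_n$, so \eqref{count1} gives
$T_n^{1-\alpha+o(1)}\le Cn^2$ for every rational $\alpha\in(0,1)$. This proves the
first claim.

Consequently $2ag(\log n)^2=(a/2+o(1))\,g(\log T_n)^2$. Sites outside $D(0,n)$ are
visited at most once up to time $T_n$. So if $0<\alpha_1<a/2<\alpha_2<1$, then for
large $n$
\[
\Theta_{T_n}(\alpha_2)\subseteq\Psi_n(a)\subseteq\Theta_{T_n}(\alpha_1).
\]
The outer sets have $n^{2(1-\alpha_i)+o(1)}$ points, by \eqref{count1}. Letting
$\alpha_1,\alpha_2\to a/2$ proves \eqref{count2}.
\end{proof}

\end{document}
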